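\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Infinitely many optimal packings in the square torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far apart can $n$ points be kept in a square torus? Connelly, Funkhouser, Kuperberg and Solomonides (2017) built packings from the continued fractions of $2-\sqrt3$ and $1/\sqrt3$ and conjectured that they are optimal, but optimality proofs have been limited to $n\leq 8$. We prove an upper bound on the minimum distance that holds for every $n$ and is attained precisely when $n=1,15,209,2911,\ldots$. This confirms the conjecture for the entire first family. We also confirm it for all but finitely many members of the second. Much as in the contact graph method for line packings, we use combinatorial and geometric constraints to reduce to the subgraphs of one triangulation, and then an equilibrium stress singles out the optimal packing. The proofs need no computer enumeration.
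\end{abstract}

\maketitle

\section{Introduction}

Consider the problem of packing $n$ equal disks, as large as possible, in the square torus $\mathbf{R}^2/\mathbf{Z}^2$. Their centers lift to a $\mathbf{Z}^2$-periodic set $X\subseteq\mathbf{R}^2$ with $n$ points per period, which we call an \emph{$n$-packing}. Put
\[
d_n:=\max_X\min_{\substack{x,y\in X\\x\neq y}}|x-y|,
\]
and call the maximizers \emph{optimal}. No triangular lattice contains $\mathbf{Z}^2$, so every $n$-packing falls short of the density $\pi/\sqrt{12}$ in Thue's theorem. To come close, \citet{cfks17} used the continued fractions of $2-\sqrt3$ and $1/\sqrt3$, and they conjectured that the resulting packings are optimal. These continued fractions give two infinite families of rhombic lattices, indexed by integers $u\geq v\geq0$:
\begin{align*}
\Lambda_{u,v}&:=\tfrac1n\operatorname{span}_{\mathbf Z}\{(u,v),(v,u)\},& u^2-4uv+v^2&=1,& n&=u^2-v^2=1,15,209,2911,\ldots,\\
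\Lambda'_{u,v}&:=\tfrac1n\operatorname{span}_{\mathbf Z}\{(v,u),(-v,u)\},& u^2-3v^2&=-2,& n&=2uv=2,30,418,5822,\ldots.
\end{align*}
Each is an $n$-packing with minimum distance $\sqrt{u^2+v^2}/n$. Our main result is a bound for all $n$ whose equality cases are the first family.

\begin{thm}\label{thmA}
Every $n\geq1$ satisfies
\[
d_n^2\leq\frac{2\sqrt{3n^2+1}-1}{3n^2}.
\]
Equality holds if and only if $n=u^2-v^2$ for integers $u>v\geq0$ with $u^2-4uv+v^2=1$. In that case, $\Lambda_{u,v}$ is the unique optimal $n$-packing up to isometry.
\end{thm}

In particular, the density of an $n$-packing is at most $\frac{\pi}{\sqrt{12}}-\frac{\pi}{12n}+O(n^{-2})$, and the constant $\pi/12$ is sharp. For the second family, we fall short of the conjecture by finitely many cases, and we have not computed the threshold.

\begin{thm}\label{thmB}
If $u,v$ are positive integers with $u^2-3v^2=-2$ and $n=2uv$ is sufficiently large, then $\Lambda'_{u,v}$ is the unique optimal $n$-packing up to isometry.
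\end{thm}

To our knowledge, the following lemma lists all previously known values of $d_n$. See \citep{dickinson11} for $n\leq5$ and \citep{musin16} for $n=6,7,8$.

\begin{lem}\label{known}
We have $d_1=1$, $d_2=1/\sqrt2$, $d_3=d_4=(\sqrt6-\sqrt2)/2$, $d_5=1/\sqrt5$, $d_6=0.400\ldots$, and $d_7=d_8=(\sqrt3-1)/2$.
\end{lem}

These values verify Theorem~\ref{thmA} for $n\leq8$, so we assume $n\geq9$ from now on.

The cases $n=6,7,8$ were solved by computer enumeration of contact graphs, as were the Tammes problem for $13$ points \citep{musin12} and the problem of packing eight lines in $\mathbf{R}^3$ \citep{mixon19}. In outline, our proof resembles the last of these papers, which lists embedded contact graph candidates, tightens geometric bounds until only the conjectured graph and a few of its subgraphs remain, and removes the subgraphs with a stress. Our analogous stages treat all $n$ at once.

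Section~\ref{secContact} places the contact graph inside a Delaunay triangulation and charges each missing contact to the unused area. Section~\ref{secEmbed} shows that this triangulation is combinatorially the triangular lattice, and describes its possible embeddings by pairs of Gaussian integers. Section~\ref{secGeom} eliminates all embeddings but one. Section~\ref{secStress} uses a stress to determine the packing, and Section~\ref{secFuture} collects some remaining questions.

\section{Restricting Contact Graph Candidates}\label{secContact}

Identify $\mathbf{R}^2$ with $\mathbf{C}$, and write $\omega:=e^{i\pi/3}$ and $z\times w:=\operatorname{Im}(\bar zw)$. Take an $n$-packing whose minimum distance is at least the value in Theorem~\ref{thmA} or~\ref{thmB}, and rescale this value to $1$. We obtain an $L\mathbf{Z}^2$-periodic set $X$ with all distances at least $1$, where $L^2=n^2/M$ and one of the following holds:
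\begin{enumerate}
\item[(A)] $M=(2\sqrt{3n^2+1}-1)/3$, so that $4n^2=3M^2+2M-1$.
\item[(B)] $n=2uv$ and $M=u^2+v^2$ with $u^2-3v^2=-2$, so that $4n^2=3M^2+4M-4$. Here, $n$ is large.
\end{enumerate}
Define the \emph{excess} of $X$ to be $\sigma:=\frac4{\sqrt3}L^2-2n$. In case (A),
\[
\sqrt3\,\sigma=1-\frac1M+\frac{4}{3M+1+\sqrt{(3M+1)^2-4}}<1,
\]
while in case (B), $\sqrt3\,\sigma=2+O(1/n)$. In both cases, $\sigma\leq3/2$.

Fix a periodic Delaunay triangulation $D$ of $X$. It has $2n$ triangles per period, and the two angles opposite any edge sum to at most $\pi$. Unless otherwise stated, sums over edges or triangles run over one period. Define the excess of a triangle $T$ and the \emph{slack} of an edge $e$ by
\[
\sigma(T):=\tfrac4{\sqrt3}\operatorname{area}(T)-1,\qquad x_e:=|e|^2-1,
\]
and put $S:=\sum_ex_e$ and $x_*:=\max_ex_e$. Then $\sum_T\sigma(T)=\sigma$, and the \emph{contact graph} consists of the edges with zero slack. A triangle with slacks $0,0,x$ has excess
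\[
s_0(x):=\sqrt{\tfrac13\big(4-(1-x)^2\big)}-1.
\]
The function $s(x):=s_0(\min\{x,1\})$ is concave and nondecreasing, with $s(0)=0$, $s'(0)=1/3$ and $s(1)=0.1547\ldots$. Part (i) of the next lemma is the Delaunay proof of Thue's theorem, as in \citep{chang10}.

\begin{lem}\label{area}
The triangulation $D$ has the following properties.
\begin{enumerate}
\item[(i)] Every angle is less than $2\pi/3$, and every triangle has $\sigma(T)\geq0$.
\item[(ii)] If the slacks of $T$ are at most $2$, then $\sigma(T)\geq\sum_{e\subseteq T}s_0(x_e)$.
\item[(iii)] If (A) holds or $x_*\leq1$, then $x_*\leq2$ and $2\sum_es(x_e)\leq\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), periodically add centers of empty circles of radius at least $1$ until no such circle remains. In any resulting Delaunay triangle, the sides lie in $[1,2)$ and the circumradius is less than $1$. Its angles therefore exceed $\pi/6$, its largest angle lies in $[\pi/3,2\pi/3)$, and its area is at least $\sqrt3/4$. Since $\sigma<2$, no point was added.

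For (ii), let $T$ have slacks $x_1,x_2,x_3$, and put $A:=1+\sigma(T)$ and $s_i:=s_0(x_i)\in[0,x_i/3]$. Heron's formula gives
\begin{equation}\label{heron}
A^2-(1+s_1+s_2+s_3)^2=\sum_{i<j}\big(\tfrac23x_ix_j-2s_is_j\big)\geq0.
\end{equation}

This also proves (iii) when $x_*\leq1$, so assume (A). Assign each edge to an adjacent triangle in which the opposite angle is at most $\pi/2$. Suppose a longest edge is assigned to a triangle with slacks $x_1\leq x_2\leq x_*$. Then $\delta:=1+x_1+x_2-x_*\in[0,4]$, and
\[
3A^2=4(1+x_1)(1+x_2)-\delta^2\geq4x_*+4\delta-\delta^2\geq4x_*.
\]
Every triangle has $A\leq1+\sigma<1.58$, so $x_*\leq2$.

Call an edge \emph{long} if its slack $x$ exceeds $1$. Summing (ii) over all triangles gives (iii), except for a deficit of $2s(1)-2s_0(x)\leq(x-1)^2/3$ at each long edge. A long edge has $s_0(x)\leq x/6$. Hence, \eqref{heron} shows that (ii) holds with a surplus of at least
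\[
\frac{5}{9}\cdot\frac{Q}{2A}\geq\frac Q6,
\]
where $Q$ is the sum of $x_ix_j$ over the pairs of edges of $T$ that include a long edge. If $T$ has exactly one long edge and this edge is assigned to $T$, then $Q\geq x(x-1)\geq2(x-1)^2$. If $T$ has several long edges, we use $xy\geq2(x-1)^2+2(y-1)^2$ on $[1,2]^2$, which by concavity in each variable need only be checked at the corners. Either way, the surplus of $T$ covers the deficits of the edges assigned to it.
\end{proof}

By concavity, whenever Lemma~\ref{area}(iii) applies and $\xi\geq x_*$ is positive, we have
\begin{equation}\label{budget}
S\leq\frac{\xi}{2s(\xi)}\,\sigma.
\end{equation}
Also, an angle $\theta$ opposite an edge of slack $y$ satisfies
\begin{equation}\label{angle}
2\cos\theta\geq1-y\qquad\text{and}\qquad\theta-\frac\pi3\leq\frac{1-2\cos\theta}{\sqrt3}.
\end{equation}
The first inequality follows from the law of cosines, and the second holds throughout $[0,2\pi/3]$.

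The next lemma is needed only in case (B). Its proof uses a local lattice chart, a device familiar from work on crystallization \citep{theil06}. All implied constants are absolute.

\begin{lem}\label{small}
We have $x_*=O(1/\log n)$.
\end{lem}

\begin{proof}
Write $x(T):=\sum_{e\subseteq T}x_e$. If $\sigma(T)$ is small, then the two shorter sides of $T$ are near $1$, and its largest angle is near $\pi/3$ or $2\pi/3$. If the neighbors of $T$ also have small excess, then the latter option produces two angles near $2\pi/3$ opposite one edge, which is impossible. For such $T$, Lemma~\ref{area}(ii) gives $x(T)=O(\sigma(T))$.

Place the origin at an endpoint of a longest edge. There are $\Omega(\log n)$ annuli $\{R\leq|z|\leq8R\}$ with $R\in[100,L/20]$ a power of $10$. They embed in the torus, and no triangle meets two of them. For one of them, the triangles that meet it have total excess at most $\eta=O(1/\log n)$. The triangles that meet $U:=\{2R<|z|<7R\}$ then satisfy $\sum x(T)=O(\eta)$.

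Modulo $\pi/3$, the edge directions of such a triangle $T$ differ by $O(x(T))$. After a rotation, every edge vector of these triangles is therefore within $O(\eta)$ of a power of $\omega$. Replacing edge vectors by these powers defines, locally on $U$, a piecewise affine map $w$ that sends triangles to unit triangles of $\mathbf{Z}[\omega]$. Continuing $w$ around $U$ changes it by an element of $\mathbf{Z}[\omega]$. By averaging, some circle in $U$ about the origin avoids the vertices and meets triangles with $\sum x(T)=O(\eta/R)$. Along this circle, the derivative of $w$ is within $O(\eta/R)$ of a fixed rotation. The change in $w$ is therefore $O(\eta)$, and hence zero.

Thus, $w$ is well defined on $U$, and $w(z)-z$ has Lipschitz constant $O(\eta)$. It follows that $w$ is injective, and after translating the target, its image contains $\{3R\leq|w|\leq6R\}$. By averaging again, choose a generic $r\in[4R,5R]$ such that the curve $\gamma(t):=w^{-1}(re^{it})$ meets triangles with $\sum x(T)=O(\eta/R)$. Up to a rigid motion, $\gamma(t)=re^{it}+y(t)$ with $|y|,|y'|=O(\eta)$. Putting $I:=\int_0^{2\pi}\langle y'(t),ie^{it}\rangle\,dt$, the length of $\gamma$ and the area it encloses are
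\[
2\pi r+I+O(\eta^2/R)\qquad\text{and}\qquad\pi r^2+rI+O(\eta^2).
\]
Each triangle $w(T)$ contains $O(1)$ of the circle's length, which $w^{-1}$ stretches by a factor of $1+O(x(T))$. Hence, $I=O(\eta/R)$, and $\gamma$ encloses area $\pi r^2+O(\eta)$.

Let $m_T$ denote the fraction of $T$ inside $\gamma$. The map $w$ matches the triangles that cross $\gamma$ with the lattice triangles that cross the circle, and it preserves these fractions. The triangles entirely inside $\gamma$ and the lattice triangles entirely inside the circle form regions with equally many boundary edges, so their numbers have the same parity. Comparing areas gives
\[
\sum_Tm_T\,\sigma(T)\in2\mathbf{Z}+O(\eta).
\]
This sum lies in $[0,3/2]$, so it is $O(\eta)$. Now apply the first paragraph at the origin.
\end{proof}

In case (B), Lemma~\ref{small} and \eqref{budget} give
\begin{equation}\label{budgetB}
S\leq\big(\tfrac32+o(1)\big)\sigma=\sqrt3+o(1).
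\end{equation}

\section{Classifying Combinatorial Embeddings}\label{secEmbed}

We now have a bound on the total slack, and we use it to identify $D$. The proof rounds the edges in a random frame. A triangle that fails to close up carries what crystallographers call a Burgers vector, and these vectors must cancel on a torus. See \citep{izmestiev13} for a related obstruction.

\begin{lem}\label{regular}
There is an orientation-preserving isomorphism from $D$ to the standard triangulation with vertex set $\mathbf{Z}[\omega]$, under which the periods of $X$ act by translations.
\end{lem}

\begin{proof}
Let $\Theta$ denote the sum of $\max\{\theta-\pi/3,0\}$ over all angles $\theta$. We first show that $\Theta<2\pi/3$. In case (B), \eqref{angle} and \eqref{budgetB} give $\Theta\leq2S/\sqrt3\leq2+o(1)$. In case (A), define $\psi_e\in[0,\pi/6]$ by
\[
2\cos(\pi/3+\psi_e)=1-\min\{x_e,1\}.
\]
The angles opposite $e$ contribute at most $2\psi_e$ to $\Theta$. This follows from \eqref{angle} if $x_e\leq1$, and from the Delaunay property and Lemma~\ref{area}(i) otherwise. By concavity,
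\[
s(x_e)=\tfrac2{\sqrt3}\sin(\pi/3+\psi_e)-1\geq\tfrac6\pi s(1)\psi_e.
\]
Lemma~\ref{area}(iii) then gives $\Theta\leq\frac\pi6\sigma/s(1)<2\pi/3$.

Draw $\varphi$ uniformly from $[0,\pi/3)$, and call the six directions $\varphi+j\pi/3$ \emph{thresholds}. Label an oriented edge by $\omega^j$ if its direction lies between thresholds $j$ and $j+1$, so that reversing an edge negates its label. Almost surely, the angles of a triangle contain three thresholds in total, and each contains at most two. The counts are therefore $1,1,1$, in which case we call the triangle \emph{regular}, or else $0,1,2$ in some order. An angle $\theta$ contains two thresholds with probability $\frac3\pi\max\{\theta-\pi/3,0\}$. The expected number of irregular triangles per period is then $3\Theta/\pi<2$, so for some generic $\varphi$ there is at most one.

The labels around a regular triangle have the form $\zeta,\zeta\omega^2,\zeta\omega^4$ and sum to zero. Around an irregular triangle, two labels are opposite, so the sum is nonzero. These sums cancel over the torus, so every triangle is regular. The labels now integrate to a simplicial map from $D$ to the standard triangulation. It is an isomorphism around every vertex, hence a covering map, hence an isomorphism. The periods act by translations because the labels are periodic.
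\end{proof}

\subsection{Generating Embedding Candidates}

By Lemma~\ref{regular}, we may write $X=\{z(j):j\in\mathbf{Z}[\omega]\}$. Let $\Gamma$ be the quotient of $\mathbf{Z}[\omega]$ by the periods, a group of order $n$. The edges fall into three families of functions on $\Gamma$:
\[
a(j):=z(j+1)-z(j),\qquad b(j):=z(j+\omega)-z(j),\qquad a(j)-b(j).
\]
Let $a_0$ and $b_0$ be the averages of $a$ and $b$. Using the norm of $\ell^2(\Gamma)$, put
\[
f:=a-a_0,\qquad g:=b-b_0,\qquad V:=\|f\|^2+\|g\|^2+\|f-g\|^2.
\]
Averaging a path over its $n$ translates shows that a period $j_1+j_2\omega$ translates $X$ by $j_1a_0+j_2b_0$. The lattice spanned by $a_0$ and $b_0$ therefore contains $L\mathbf{Z}^2$ with quotient $\Gamma$. Consequently,
\[
\lambda:=a_0\times b_0=\frac{L^2}n\geq\frac{\sqrt3}2,\qquad\alpha:=\frac nLa_0\in\mathbf{Z}[i],\qquad\beta:=\frac nLb_0\in\mathbf{Z}[i],\qquad\alpha\times\beta=n.
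\]
Relabel by a rotation of $\mathbf{Z}[\omega]$ so that $|\alpha-\beta|\geq|\alpha|,|\beta|$. Let $p\leq q\leq r$ be the integers $|\alpha|^2,|\beta|^2,|\alpha-\beta|^2$ in increasing order, and put $k:=q+r-2p$. Part (iii) below uses unique factorization in $\mathbf{Z}[i]$, which \citet{cfks17} applied to lattice packings.

\begin{lem}\label{mean}
The following hold.
\begin{enumerate}
\item[(i)] $V\leq S-\frac32\sigma$ and $\frac{\sqrt3}4k\leq S-\frac34\sigma$.
\item[(ii)] $(p+q+r)^2=12n^2+2\big((p-q)^2+(q-r)^2+(r-p)^2\big)$. In particular, $k\geq1$, and if $k\leq2$, then $3n^2+1$ or $3n^2+4$ is a square.
\item[(iii)] If $p=q$ and $k\leq2$, then up to a symmetry of $\mathbf{Z}^2$, the pair $\{\alpha,\beta\}$ is $\{(u',v'),(v',u')\}$ or $\{(v',u'),(-v',u')\}$ for some integers $u',v'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put $W:=n(|a_0|^2+|b_0|^2+|a_0-b_0|^2-3)$, so that $S=W+V$. Any two complex numbers satisfy
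\begin{equation}\label{conformal}
|z'-\omega z|^2=\tfrac12\big(|z|^2+|z'|^2+|z-z'|^2\big)-\sqrt3\,z\times z'.
\end{equation}
Applying this to $a_0$ and $b_0$ gives $W\geq2\sqrt3L^2-3n=\frac32\sigma$, which is the first inequality.

Next, write $W=3\mu+k\lambda$ with $\mu:=\lambda p-n$. The edge family with the shortest average has total slack $\mu+V_1\geq0$, where $V_1$ is the corresponding term of $V$. Each term of $V$ is at most twice the sum of the other two, so $V\geq\frac32V_1\geq-\frac32\mu$. Therefore,
\[
S\geq W-\tfrac32\mu=\tfrac12W+\tfrac12k\lambda\geq\tfrac34\sigma+\tfrac{\sqrt3}4k.
\]

Part (ii) is Heron's formula for a triangle of area $n/2$. For (iii), let $\kappa$ be a greatest common divisor of $\alpha$ and $\beta$. Then $|\kappa|^2$ divides $k$, so $\kappa$ and $\bar\kappa$ are associates. Since $\alpha/\kappa$ and $\beta/\kappa$ are coprime and have equal norms, each is an associate of the conjugate of the other. Hence, $\beta$ is a unit times $\bar\alpha$. In other words, $\beta$ is the reflection of $\alpha$ in a diagonal or an axis.
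\end{proof}

\section{Geometric Constraints at a Vertex}\label{secGeom}

Lemma~\ref{mean}(i) limits the candidates in terms of $S$, and \eqref{budget} limits $S$ in terms of $x_*$. To bound $x_*$ in case (A), we use the fact that the angles at a vertex sum to $2\pi$. The \emph{rim} of a vertex consists of the six edges opposite it.

\begin{lem}\label{wheel}
The rim of either endpoint of an edge $e$ has total slack at least $2\min\{|e|,\sqrt2\}-2$.
\end{lem}

\begin{proof}
By \eqref{angle}, the six angles at the endpoint satisfy $\sum2\cos\theta\leq6$, and each satisfies $2\cos\theta\geq1-y$, where $y$ is the opposite slack. For the two angles adjacent to $e$, we can do better. If the other adjacent side has length $\ell\geq1$, then
\[
2\cos\theta=\frac{\ell^2+x_e-y}{\ell|e|}\geq\frac{\ell+x_e/\ell}{|e|}-y\geq\min\{|e|,\sqrt2\}-y.
\]
The last step uses $\ell+x_e/\ell\geq1+x_e$ when $x_e\leq1$, and $\ell+x_e/\ell\geq2\sqrt{x_e}$ otherwise. Summing over the six angles gives the result.
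\end{proof}

\subsection{Eliminating Embedding Candidates}

Assume (A), and recall that $\sum_es(x_e)\leq\sigma/2<0.29$. We tighten our bounds in three rounds.

First, \eqref{budget} with $\xi=2$ gives $S<4$, so each of $a_0,b_0,a_0-b_0$ has squared length less than $1+4/n$. If a nonzero period is a sum of $j$ units of $\mathbf{Z}[\omega]$, then $j^2(1+4/n)>L^2\geq n\sqrt3/2$. This forces $j\geq3$ since $n\geq9$, and it forces $j\geq4$ if $n\geq15$.

Second, it follows that an edge and the rim of one of its endpoints make up seven distinct edges of the torus. If $x_*\geq0.9$, then Lemma~\ref{wheel} and the subadditivity of $s$ give the contradiction
\[
\sum_es(x_e)\geq s(0.9)+s(2\sqrt{1.9}-2)=0.299\ldots.
\]
Thus $x_*<0.9$, and \eqref{budget} gives $S\leq3\sigma$. Lemma~\ref{mean}(i) then gives $k\leq2$. Neither $3n^2+1$ nor $3n^2+4$ is a square for $9\leq n\leq14$, so $n\geq15$.

Third, an edge and the rims of both its endpoints now make up thirteen distinct edges of the torus. If $x_*\geq0.4$, then
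\[
\sum_es(x_e)\geq s(0.4)+2s(2\sqrt{1.4}-2)=0.291\ldots,
\]
which is again a contradiction. By \eqref{budget} and Lemma~\ref{mean}, we conclude that
\begin{equation}\label{finalA}
x_*<0.4,\qquad S\leq2\sigma<1.16,\qquad V\leq\sigma/2<0.29,\qquad k=1.
\end{equation}
Hence $(p,q,r)=(p,p,p+1)$, and Lemma~\ref{mean}(ii) gives $p=M$. The second option in Lemma~\ref{mean}(iii) would require $u'^2+1=3v'^2$, which fails modulo $3$. The first gives $u'^2-4u'v'+v'^2=1$. Then $u'v'\geq0$, and by symmetry we may take $u'>v'\geq0$. Thus, $n=u'^2-v'^2$, and $\alpha/n,\beta/n$ are the defining generators of $\Lambda_{u',v'}$. Since $u'^2+v'^2=M$, this lattice is determined by $n$.

Now assume (B). Lemma~\ref{small}, \eqref{budgetB} and Lemma~\ref{mean}(i) give
\begin{equation}\label{finalB}
x_*=o(1),\qquad S\leq\sqrt3+o(1),\qquad V=o(1),\qquad k\leq2.
\end{equation}
Here, $3n^2+4=(3M/2+1)^2$ is a square, so $3n^2+1$ is not. Lemma~\ref{mean}(ii) then forces $(p,q,r)=(M,M,M+2)$. The first option in Lemma~\ref{mean}(iii) would require $2(u'-v')^2=M+2=4v^2$, which is impossible. The second gives $|v'|=v$ and $|u'|=u$. Up to symmetry, $\alpha/n,\beta/n$ are therefore the defining generators of $\Lambda'_{u,v}$.

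In both cases, $|a_0|=|b_0|=1$. Moreover, each of $\alpha$ and $\beta$ has coprime coordinates, so each of $1$ and $\omega$ generates $\Gamma$.

\section{Stresses and Uniqueness}\label{secStress}

One embedded triangulation remains, but the contact graph could still be any of its subgraphs. The conjectured contact graph consists of the $a$- and $b$-edges, and it carries a constant equilibrium stress in the sense of \citet{connelly88}. We pair this stress with the distance constraints. The slack of $a(j)$ is
\[
2\langle f(j),a_0\rangle+|f(j)|^2\geq0,
\]
and the linear terms sum to zero over $\Gamma$. The same holds for $b$. Hence, the $a$-edges have total slack $\|f\|^2$, the $b$-edges have total slack $\|g\|^2$, and
\begin{equation}\label{stress}
\sum_j|\langle f(j),a_0\rangle|\leq\|f\|^2,\qquad\sum_j|\langle g(j),b_0\rangle|\leq\|g\|^2.
\end{equation}
It remains to show that $E:=\|f\|^2+\|g\|^2$ vanishes.

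\begin{lem}\label{race}
If $0<E\leq0.3$, then
\[
2\leq0.72E+\tfrac23S(1+1.55E)+\tfrac43x_*.
\]
\end{lem}

\begin{proof}
We first bound $f$ and $g$ pointwise, and then we estimate $V$ from both sides. Put
\[
t(j):=a(j+\omega)-a(j)=b(j+1)-b(j),\qquad\rho:=\tfrac12\sum_j|t(j)|.
\]
Since $\omega$ generates $\Gamma$, the values of $a$ lie on a closed polygon of length $2\rho$. They therefore have diameter at most $\rho$, and $|f|\leq\rho$. The same holds for $b$ and $g$.

Let $\hat a:=a+t/2$ and $\hat b:=b+t/2$. Then $2\langle t(j),\hat a(j)\rangle$ is the difference between the slacks of $a(j+\omega)$ and $a(j)$, and similarly for $\hat b$. Thus,
\begin{equation}\label{twist}
\sum_j|\langle t,\hat a\rangle|\leq\|f\|^2,\qquad\sum_j|\langle t,\hat b\rangle|\leq\|g\|^2.
\end{equation}
The quantity $\hat a\times\hat b$ is the total area of two triangles of $D$, so it is at least $\sqrt3/2$. Also, $|\hat a|,|\hat b|\leq1+E/4$, since each is the average of two edges with total slack at most $E$. Recovering $t$ from its inner products with $\hat a$ and $\hat b$ gives
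\begin{equation}\label{rho}
\rho\leq(1+E/4)E/\sqrt3\leq0.621E.
\end{equation}
Since $|\hat a-a_0|\leq\rho$, \eqref{twist} also gives $\sum_j|\langle t,a_0\rangle|\leq\|f\|^2+2\rho^2$. This sum is the total variation of the mean-zero function $\langle g,a_0\rangle$ around the cycle generated by $1$. Treating $\langle f,b_0\rangle$ in the same way, we obtain
\begin{equation}\label{sup}
\max_j|\langle g,a_0\rangle|+\max_j|\langle f,b_0\rangle|\leq E/2+2\rho^2.
\end{equation}

For the lower bound on $V$, let $a_T=a_0+f_T$ and $b_T=b_0+g_T$ denote the $a$- and $b$-edges of a triangle $T$. Since $\sum_Ta_T\times b_T=2L^2=2n\lambda$, we have $\sum_Tf_T\times g_T=0$. Now sum the identity
\[
\lambda\langle f_T,g_T\rangle-\langle a_0,b_0\rangle(f_T\times g_T)=(a_0\times f_T)\langle g_T,b_0\rangle-\langle f_T,a_0\rangle(b_0\times g_T)
\]
over $T$. Each cross product on the right ranges in an interval of length at most $\rho$. We may subtract the midpoint of this interval, because the accompanying factor sums to zero. Every edge lies in two triangles, so \eqref{stress} gives $\lambda|\sum_T\langle f_T,g_T\rangle|\leq\rho E$. Therefore,
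\begin{equation}\label{lower}
V=2E-\sum_T\langle f_T,g_T\rangle\geq\big(2-\tfrac2{\sqrt3}\rho\big)E.
\end{equation}

For the upper bound, put $h_T:=b_T-\omega a_T$. If $T$ has slacks $x_1,x_2,x_3$, then \eqref{conformal} and Heron's formula give
\[
|h_T|^2=\frac{\sum_{i<j}(x_i-x_j)^2}{6+x_1+x_2+x_3+3\sigma(T)}\leq\frac{\max_ix_i^2}3.
\]
Hence, $|h_T|\leq x_*/\sqrt3$ and $\sum_T|h_T|\leq2S/\sqrt3$. Next, \eqref{conformal} and $\sum_Tf_T\times g_T=0$ yield a discrete form of the identity behind Korn's inequality:
\[
V=\sum_T|g_T-\omega f_T|^2=\sum_T\langle h_T,g_T-\omega f_T\rangle.
\]
Every vector $y$ satisfies $\lambda|y|\leq|\langle y,a_0\rangle|+|\langle y,b_0\rangle|$. Apply this to $f_T$ and $g_T$, and use \eqref{sup} and \eqref{stress} to get
\begin{equation}\label{upper}
V\leq\frac2{\sqrt3}\bigg(\frac{2S}{\sqrt3}\Big(\frac E2+2\rho^2\Big)+\frac{x_*}{\sqrt3}\cdot2E\bigg)=\tfrac23S(E+4\rho^2)+\tfrac43x_*E.
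\end{equation}
Finally, compare \eqref{lower} with \eqref{upper}, divide by $E$, and apply \eqref{rho}.
\end{proof}

\subsection{The Optimal Configurations}

Suppose $E>0$. Since $E\leq V$, Lemma~\ref{race} applies in both cases. Its right-hand side is less than $1.87$ in case (A) by \eqref{finalA}, and it is at most $2/\sqrt3+o(1)$ in case (B) by \eqref{finalB}. Either way, we have a contradiction. Thus $E=0$, and $X$ is a translate of the lattice spanned by $a_0$ and $b_0$.

Undoing the scaling, an $n$-packing whose minimum distance is at least the bound in Theorem~\ref{thmA} is isometric to the lattice $\Lambda_{u,v}$ with $n=u^2-v^2$. Conversely, this lattice attains the bound, since $M=u^2+v^2$ solves $4n^2=3M^2+2M-1$. Likewise, for large $n=2uv$, an $n$-packing that is at least as good as $\Lambda'_{u,v}$ is isometric to it. Theorems~\ref{thmA} and~\ref{thmB} follow.

\section{Future Work}\label{secFuture}

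The first case of the second family that we leave open is $n=30$. Lemma~\ref{small} is the main reason that Theorem~\ref{thmB} requires large $n$, and a version of Lemma~\ref{wheel} on a larger neighborhood might replace it with an explicit bound. It would also be natural to study $n=56,780,\ldots$, where the best embedding has $(p,q,r)=(p,p+1,p+1)$ and the stress in Section~\ref{secStress} is unavailable. Finally, Lemmas~\ref{area} and~\ref{regular} depend on the excess rather than the shape of the torus, so one may ask for the corresponding sharp bounds on other flat tori.

\end{document}
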